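\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{A short proof that every graph without isolated vertices has a linearly sized odd induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ferber and Krivelevich showed that an $n$-vertex graph without isolated vertices has an induced subgraph on at least $n/10000$ vertices in which every degree is odd. We give a short, self-contained proof, with $n/8$ in place of $n/10000$. It consists of two averaging steps and one application of Gallai's partition theorem.
\end{abstract}

\section{Introduction}

Our only tool is the following theorem of Gallai (see \cite[Problem 5.17]{Lovasz}), which it is convenient to state with parallel edges allowed.

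\begin{thm}[Gallai]\label{gallai}
The vertices of any loopless multigraph $H$ can be split into two sets $Y_1,Y_2$, possibly empty, so that all degrees in $H[Y_1]$ and in $H[Y_2]$ are even.
\end{thm}

Thus even degrees can always be achieved on half of the vertices. For odd degrees, isolated vertices are useless and have to be excluded. Call a set $S$ of vertices of a graph $G$ \emph{odd} if all degrees in $G[S]$ are odd, and write
$$
f_o(G)=\max\{|S| : S\subseteq V(G)\mbox{ is odd}\}.
$$
A folklore conjecture, recorded by Caro \cite{Car94}, asserted that $f_o(G)=\Omega(n)$ for $n$-vertex graphs with $\delta(G)\ge1$. After the bounds $\Omega(\sqrt n)$ of Caro \cite{Car94} and $\Omega(n/\log n)$ of Scott \cite{Sco92}, Ferber and Krivelevich \cite{FK} settled it by proving $f_o(G)\ge n/10000$.

Shorter proofs with better constants have since been found. Gutin, Hao and Zhou \cite{GHZ} derived the bound $2n/21$ from a counting identity, Jensen's inequality and an entropy estimate. Zeng \cite{Zeng} used Theorem \ref{gallai} to reduce the problem to finding a large \emph{odd cut}, that is, two disjoint sets such that every vertex of either has an odd number of neighbors in the other. He obtained $n/8$ from Scott's theorem on bipartite graphs \cite{Sco92}, and $n/5$ from a domination theorem of Bollob\'as and Cockayne \cite{BC}. Both routes choose a dominating set whose members have private neighbors, get the parities right on one side of the cut by a random choice, and then repair the other side using the private neighbors. Guo et al.\ \cite{GGH} carry out the repair by solving a linear system instead.

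In the proof given here nothing has to be repaired, and there are no private neighbors, case distinctions or analytic estimates.

\begin{thm}\label{main}
If $G$ is a graph with $n$ vertices and no isolated vertices, then $f_o(G)\ge n/8$.
\end{thm}

The contribution is the proof; Zeng's constant $1/5$ is better than ours.

The construction of odd sets that we use, Lemma \ref{lift}, comes from the simplest case of a Schur complement lemma of Ai, Guo, Gutin and Zhou \cite[Lemma 4.1]{AGGZ}, who study odd induced subgraphs with many \emph{edges}. They apply that case to a subset of a maximal independent set in order to count the edges that avoid this set. For the other edges they turn to private neighbors, and for the vertex bound they quote Zeng's theorem. Our observation is that, after one more random choice, the simplest case accounts for the vertices inside the independent set as well as those outside it, and so proves the whole theorem. The device of choosing a random set and keeping the vertices with an odd number of neighbors in it is already in \cite{Sco92}, and it is combined with Gallai's theorem in \cite{FK}.

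The argument also applies to a covering problem of Scott \cite{Sco01}. Let $t(G)$ be the least number of odd sets with union $V(G)$. Scott gave graphs with $t(G)=\Omega(\log n)$, and a matching upper bound is deduced in \cite{FK} from the linear bound on $f_o$ and a further covering result of \cite{Sco01}. Our proof yields it directly, as we show at the end of Section \ref{sec:proof}.

\begin{corol}\label{cover}
If $G$ is a graph with $n\ge2$ vertices and no isolated vertices, then $t(G)\le 2\lceil 8\ln n\rceil$.
\end{corol}

\section{Auxiliary results}

So that nothing is taken on trust, we first recall the standard proof of Gallai's theorem.

\begin{proof}[Proof of Theorem \ref{gallai}]
Work over $\mathbb F_2$, and let $L$ be the Laplacian of $H$. It is symmetric, and its diagonal is the degree vector $d$, so $x^{\top}Lx=d^{\top}x$ for all $x$. Hence $d\in(\ker L)^{\perp}=\operatorname{Im}L$, say $d=Lz$. Split the vertices according to the value of $z$. Then $(Lz)_v$ is the parity of the number of edges from $v$ to the other part. As it equals $d_v$, the degree of $v$ in its own part is even.
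\end{proof}

Now fix a graph $G$. Let $d(v,A)$ be the number of neighbors of $v$ in a set $A$, and put
$$
O(A)=\{v\in V(G): d(v,A)\mbox{ is odd}\}.
$$
Note that $O(A)$ is disjoint from $A$ when $A$ is independent. Random subsets are always chosen uniformly. Since adding or removing one neighbor of $v$ changes the parity of $d(v,A)$, we have:
\begin{equation}\label{half}
\mbox{if $v$ has a neighbor in $B$, then $\Pr[v\in O(A)]=\tfrac12$ for a random $A\subseteq B$.}
\end{equation}

\begin{lemma}\label{lift}
Let $T$ be an independent set in $G$, and let $X\subseteq O(T)$. Then $X\cup(T\cap O(X))$ can be covered by two odd sets.
\end{lemma}

\begin{proof}
Form a multigraph $H$ from $G[X]$ by adding, for each $t\in T$, a new edge between every two neighbors of $t$ in $X$. Split $X$ into $Y_1,Y_2$ by applying Theorem \ref{gallai} to $H$, and let
$$
S_i=Y_i\cup(T\cap O(Y_i)),\qquad i=1,2.
$$
These two sets cover $X\cup(T\cap O(X))$, because $O(X)\subseteq O(Y_1)\cup O(Y_2)$.

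We check that $S_i$ is odd. As $T$ is independent, each $t\in T\cap O(Y_i)$ has $d(t,S_i)=d(t,Y_i)$, which is odd. For $y\in Y_i$, the degree of $y$ in $H[Y_i]$ is
$$
d(y,Y_i)+\sum_{t\in T\cap N(y)}\bigl(d(t,Y_i)-1\bigr)\equiv d(y,S_i)-d(y,T)\pmod 2.
$$
This degree is even and $d(y,T)$ is odd, so $d(y,S_i)$ is odd.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We lose a factor of two three times: in choosing $T$, in choosing $X$, and in applying Lemma \ref{lift}.

Let $I$ be a maximal independent set in $G$. Every vertex outside $I$ has a neighbor in $I$. So, by \eqref{half}, for a random $T\subseteq I$ each vertex of $G$ lies in $T\cup O(T)$ with probability $1/2$. Hence some $T\subseteq I$ satisfies
$$
|T|+|O(T)|\ge n/2.
$$
Fix such a $T$ that is minimal under inclusion. Then every $t\in T$ has a neighbor in $O(T)$. Otherwise, deleting $t$ from $T$ would enlarge $O(T)$ by the nonempty set $N(t)$, and the inequality would still hold.

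Now take a random $X\subseteq O(T)$. Each vertex of $O(T)$ lies in $X$ with probability $1/2$, and by \eqref{half} each vertex of $T$ lies in $O(X)$ with probability $1/2$. Hence some $X\subseteq O(T)$ satisfies
$$
|X\cup(T\cap O(X))|\ge\frac{|O(T)|+|T|}{2}\ge\frac n4.
$$
By Lemma \ref{lift} this set is covered by two odd sets, and one of them has at least $n/8$ vertices.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cover}]
With $I$ as above, leave both $T\subseteq I$ and $X\subseteq O(T)$ random. A vertex outside $I$ lies in $X$ with probability $1/4$. For $t\in I$, fix a neighbor $x$. Given that $t\in T$, the probability that $x\in O(T)$ is $1$ if $t$ is the only neighbor of $x$ in $I$, and $1/2$ otherwise. So with probability at least $1/4$ we have both $t\in T$ and $x\in O(T)$, and given this, $t\in O(X)$ with probability $1/2$ by \eqref{half}.

Thus the two odd sets of Lemma \ref{lift} cover any given vertex with probability at least $1/8$. After $k=\lceil8\ln n\rceil$ independent repetitions, the expected number of uncovered vertices is at most $n(7/8)^k<1$, so some $2k$ odd sets cover $V(G)$.
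\end{proof}

\end{document}
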